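\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[equation]{Definition}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Hess}{\mathrm{Hess}}

\title{Radial Flows, Harmonic Forms, and Betti Numbers in Pinched Negative Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Di Cerbo and Stern on the vanishing of normalized Betti numbers along Benjamini-Schramm convergent sequences of pinched negatively curved manifolds. We recover their quantitative bounds, including the borderline case, with no assumption on the injectivity radius. A radial flow pushes the thick part into its own interior. Comparing a norm minimizing closed form with its pullback under this flow removes the need for any analysis at the boundary of the Margulis tubes.
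\end{abstract}

\tableofcontents

\section{Introduction}

The normalized Betti numbers of a closed Riemannian manifold $M^n$ are the ratios
\[
\tilde b_k(M):=\frac{b_k(M)}{\Vol(M)}.
\]
By a theorem of L\"uck \cite{Luck}, they converge to the normalized $L^2$-Betti numbers along any cofinal tower of finite regular covers. Abert \emph{et al.} \cite{ABB} showed that, for locally symmetric spaces, towers can often be replaced by sequences of the following kind.

\begin{define}
For $R>0$, write $M_{<R}$ for the set where the injectivity radius of $M$ is less than $R$, write $M_{\geq R}$ for its complement, and put
\[
\rho(M,R):=\frac{\Vol(M_{<R})}{\Vol(M)}.
\]
Closed manifolds $M_l$ with universal Riemannian cover $X$ \emph{Benjamini-Schramm converge} to $X$ if $\rho(M_l,R)\to 0$ for each fixed $R$.
\end{define}

Such a sequence may contain arbitrarily short closed geodesics, and these are the main obstacle to estimating its Betti numbers. The obstacle was overcome in \cite{ABB} for real hyperbolic manifolds by heat kernel estimates. In variable curvature, Abert, Bergeron, Biringer and Gelander \cite{ABBG} obtained convergence theorems by approximating the thick part with random simplicial complexes. Di Cerbo and Stern used harmonic forms to prove the following effective result.

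\begin{theorem}[Di Cerbo--Stern \cite{DS}]\label{DSthm}
Let $X^n$, $n\geq3$, be simply connected with $-a^2\leq\sec\leq-1$, $a\geq 1$, and let the closed manifolds $M_l$ Benjamini-Schramm converge to $X$. Suppose $a_{n,k}:=(n-1)-2ka\geq0$. Then for all large $R$,
\[
\tilde b_k(M_l)\leq C(n,a)\,\rho(M_l,R)+
\begin{cases}
c(n,k)\,e^{-a_{n,k}(R-1)}&\text{if } a_{n,k}>0,\\
c(n,k)\,(R-2)^{-1}&\text{if } a_{n,k}=0.
\end{cases}
\]
In particular, $\tilde b_k(M_l)\to0$.
\end{theorem}

The second term comes from the Price inequalities of \cite{DS17}, which bound a harmonic form at the center of a large embedded ball. Most of \cite{DS} is devoted to the first term. There the Margulis tubes are counted and removed, after their boundaries have been smoothed by a theorem of Buser, Colbois and Dodziuk \cite{BCD}. Stein's extension theorem gives a uniform Sobolev inequality on the complement. A Bochner formula with boundary terms and a Moser iteration then bound harmonic forms up to the boundary.

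In this paper, we prove Theorem \ref{DSthm} using \emph{interior} estimates only. We take an open thick part $U$, with no regularity required of $\p U$, and represent each cohomology class by the closed form $h$ of least $L^2$-norm on $U$. Flowing away from the short geodesics gives a map $\Phi:U\to U$ which is homotopic to the identity and has bounded distortion. Its image lies in a set $U'$ at a definite distance from $\p U$. Since $\Phi^*h$ is cohomologous to $h$,
\[
\int_U|h|^2\leq\int_U|\Phi^*h|^2\leq\Lambda(n,a)\int_{U'}|h|^2 .
\]
So it is enough to bound $h$ on $U'$, where the mean value inequality applies. This comparison replaces all of the steps listed above.

We also prove the Price inequality that we need, so no result of \cite{DS} or \cite{DS17} is assumed. Apart from textbook comparison geometry and de Rham--Hodge theory, the only input is the Margulis lemma. The argument works in the larger range $(n-1)-k(a+1)\geq0$; see Theorem \ref{main} for the precise statement. The separate result of \cite{DS} on negative Ricci curvature is not considered here. It assumes a weak form of uniform discreteness, which makes an analysis of the thin part unnecessary.

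Several of our ingredients are borrowed. Splitting the integral of the density of harmonic forms into a thick and a thin contribution is the scheme of \cite{DS}, and the two lemmas of Section \ref{dimension} are standard. The integral identity of Section \ref{pricesec} goes back to Donnelly--Xavier \cite{DX} and Price \cite{Price}, and we derive it as in \cite{DS17}. The condition $(n-1)-k(a+1)>0$ is known from the vanishing theorems of \cite{ER} and \cite{BB}, and the corresponding exponential estimate on balls is in \cite[Section 5]{Stern}. Deforming the thick part into its interior, and the monotonicity of displacement functions along normal rays, are used by Gelander \cite{Gelander} and Bader--Gelander--Sauer \cite{BaGeSa} to build simplicial models. Hamenst\"adt \cite{Ham} shows, by radial integration by parts, that functions of small Rayleigh quotient keep a definite part of their mass in the thick part. What we add is the combination of the deformation with norm minimization, in Proposition \ref{forms}.

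\section{Interior Dimension Estimates}\label{dimension}

Throughout the paper, $M^n=\Gamma\backslash X$ is a closed connected manifold of dimension $n\geq2$ with $-a^2\leq\sec\leq-1$, $a\geq1$, and $k\geq 0$ is an integer such that
\begin{align}\label{range}
\sigma:=(n-1)-k(a+1)\geq0.
\end{align}
Then $2k\leq n-1$, so $k\leq n-2$. A form on an open set is called \emph{harmonic} if it is smooth, closed and coclosed. Balls $B_s(p)$ are open, $\Delta=\mathrm{div}\,\nabla$ on functions, and volume elements are omitted from integrals.

The first lemma turns pointwise bounds into a dimension count.

\begin{lemma}\label{trace}
Let $h_1,\dots,h_b$ be an $L^2$-orthonormal basis of a space $\mathcal H$ of smooth $k$-forms on an open set $U\subset M$. Put $\kappa:=\sum_j|h_j|^2$, so that $\int_U\kappa=\dim\mathcal H$. If $p\in U$ and $\theta\geq0$ satisfy $|h(p)|^2\leq\theta\|h\|^2_{L^2(U)}$ for all $h\in\mathcal H$, then $\kappa(p)\leq\binom nk\theta$.
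\end{lemma}

\begin{proof}
For a unit $k$-covector $e$ at $p$, set
\[
h=\sum_j\langle h_j(p),e\rangle h_j,\qquad m=\sum_j\langle h_j(p),e\rangle^2 .
\]
Then $\|h\|^2=m=\langle h(p),e\rangle$, so $m^2\leq\theta m$. Now sum the inequality $m\leq\theta$ over an orthonormal basis of $k$-covectors.
\end{proof}

The second is the mean value inequality.

\begin{lemma}\label{mean}
There is a constant $c_1=c_1(n)$ such that every harmonic $k$-form $h$ on a ball $B_s(p)$ with $s\leq\min\{1,\inj(p)\}$ satisfies
\[
|h(p)|^2\leq c_1s^{-n}\int_{B_s(p)}|h|^2 .
\]
\end{lemma}

\begin{proof}
The Bochner formula gives $\Delta|h|^2\geq-\lambda^2|h|^2$, where $\lambda\geq0$ depends only on $n$. Indeed, the curvature term vanishes if $k=0$, and otherwise \eqref{range} forces $a\leq n$. Hence $u(x,y):=e^{\lambda y}|h(x)|^2$ is subharmonic on $B_s(p)\times\IR$. This product is nonpositively curved, so the distance $r$ from $(p,0)$ satisfies $\Delta r\geq n/r$. For $0<t<s$, we get
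\[
\frac{d}{dt}\Big(t^{-n}\int_{r=t}u\Big)=t^{-n}\int_{r<t}\Delta u+t^{-n}\int_{r=t}\Big(\Delta r-\frac nt\Big)u\geq0 .
\]
With $v_{n+1}$ the volume of the unit ball in $\IR^{n+1}$, it follows that
\[
v_{n+1}s^{n+1}|h(p)|^2\leq\int_{r<s}u\leq2se^{\lambda}\int_{B_s(p)}|h|^2 .\qedhere
\]
\end{proof}

\section{Betti Numbers in Pinched Negative Curvature}

\subsection{A Price Inequality on Geodesic Balls}\label{pricesec}

We begin with the estimate used at points of large injectivity radius. One computation covers both $\sigma>0$ and $\sigma=0$.

\begin{lemma}\label{price}
If $h$ is a harmonic $k$-form on $B_L(p)$, with $1\leq L\leq\inj(p)$, then
\[
\int_{B_1(p)}|h|^2\leq\min\Big\{e^{-\sigma(L-1)},\frac2{L+1}\Big\}\int_{B_L(p)}|h|^2 .
\]
\end{lemma}

\begin{proof}
Let $r$ be the distance from $p$. For $0<s<L$, write $B_s=B_s(p)$ and set
\[
E(s):=\int_{B_s}|h|^2,\quad N(s):=\int_{B_s}|\iota_{\p_r}h|^2,\quad F(s):=E'(s)-2N'(s).
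\]
At a given point, choose orthonormal eigenvectors $e_1,\dots,e_{n-1}$ of $\Hess\, r$ orthogonal to $\p_r$, with dual covectors $e^i$. By Hessian comparison, the eigenvalues satisfy
\[
\coth r\leq\lambda_i\leq a\coth(ar)\leq a\coth r .
\]
Since $dh=0$, the two usual expressions for the Lie derivative along $\p_r$ give
\[
d\,\iota_{\p_r}h=\nabla_{\p_r}h+\sum_i\lambda_i\,e^i\wedge\iota_{e_i}h .
\]
Take the inner product with $2h$ and integrate by parts over $B_s$. The center contributes no boundary term, because $n\geq2$. As $d^*h=0$, the left side gives $2N'(s)$. The first term on the right gives $E'(s)-\int_{B_s}\sum_i\lambda_i|h|^2$. Therefore
\[
F(s)=\int_{B_s}q,\qquad q:=\sum_i\lambda_i\big(|h|^2-2|\iota_{e_i}h|^2\big).
\]

The quadratic form $q$ is diagonal in the basis of monomials in $dr$ and the $e^i$. On a monomial not containing $dr$, its value is at least
\[
\big((n-1-k)-ka\big)\coth r\geq\sigma .
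\]
On a monomial containing $dr$, its value is at least
\[
\big((n-k)-(k-1)a\big)\coth r\geq\sigma+2 .
\]
Thus $F$ is nondecreasing, and $E'\geq F\geq\sigma E+2N$. In particular,
\[
E(s)=\int_0^sF+2N(s)\leq(s+1)F(s)\leq(s+1)E'(s).
\]
So both $e^{-\sigma s}E(s)$ and $E(s)/(s+1)$ are nondecreasing, and the lemma follows.
\end{proof}

\subsection{Pushing the Thick Part into Its Interior}

For $\gamma\in\Gamma\setminus\{1\}$, the displacement $d_\gamma(x):=d(x,\gamma x)$ is a $2$-Lipschitz function on $X$. It attains its minimum $\ell_\gamma>0$ exactly on a geodesic, the axis of $\gamma$. The injectivity radius of $M$ lifts to $\frac12\min_{\gamma\neq1}d_\gamma$, so it is $1$-Lipschitz. We use the Margulis lemma in the following form (see \cite[Sections 8 and 10]{BGS}).
\begin{quote}
\emph{There is $\epsilon=\epsilon(n,a)\in(0,\frac15]$ such that any two nontrivial elements of $\Gamma$ which move a common point by less than $5\epsilon$ have the same axis.}
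\end{quote}

Call $\gamma\neq1$ \emph{short} if $\ell_\gamma\leq\epsilon$, and define
\[
f:=\min\Big\{4\epsilon,\ \inf_{\gamma\text{ short}}(d_\gamma-\ell_\gamma)\Big\},
\]
with $f\equiv4\epsilon$ if no element is short. This function is $\Gamma$-invariant and $2$-Lipschitz, and we also regard it as a function on $M$. Consider the following subsets of $M$:
\[
Z:=\{f=0\},\quad T:=\{f<4\epsilon\},\quad U:=\{f>\epsilon\},\quad U':=\{f\geq2\epsilon\}.
\]
Over $T$, some $d_\gamma$ is less than $5\epsilon\leq1$. Over $U$, every $d_\gamma$ exceeds $\epsilon$, whether or not $\gamma$ is short. Together with the Lipschitz bound on $f$, this gives
\begin{align}\label{sets}
T\subset M_{<1},\qquad\text{and}\qquad \inj(p)>\frac\epsilon2,\ \ B_{\epsilon/2}(p)\subset U\ \text{ for all }p\in U'.
\end{align}

For each axis $A$ of a short element, let $T_A\subset X$ be the union of the sets $\{d_\gamma-\ell_\gamma<4\epsilon\}$ over the finitely many short $\gamma$ with axis $A$. By the Margulis lemma, the preimage of $T$ is the \emph{disjoint} union of the open sets $T_A$. Writing $r_A:=d(\cdot,A)$, we therefore have
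\begin{align}\label{local}
f=\min\{d_\gamma-\ell_\gamma:\gamma\text{ short with axis }A\}\leq2r_A\quad\text{on }T_A .
\end{align}
In particular, the zero set of $f$ in $T_A$ is $A$. So $Z$ is a compact one dimensional submanifold of $M$, possibly empty.

\begin{proposition}\label{flow}
There are a constant $\Lambda=\Lambda(n,a)\geq1$ and a smooth family of maps $\Phi_t:M\setminus Z\to M\setminus Z$, $0\leq t\leq3$, with $\Phi_0=\mathrm{id}$ and $\Phi_t(U)\subset U$, such that $\Phi:=\Phi_3$ has the following properties.
\begin{enumerate}
\item[(i)] $\Phi$ maps $T\setminus Z$ into itself and is the identity near $M\setminus T$.
\item[(ii)] $f\circ\Phi\geq\min\{2f,2\epsilon\}$. In particular, $\Phi(U)\subset U'$.
\item[(iii)] $\int_W|\Phi^*\alpha|^2\leq\Lambda\int_{\Phi(W)}|\alpha|^2$ for all open $W\subset U$ and all smooth $k$-forms $\alpha$ on $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
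The fields $\nabla r_A$ on $T_A\setminus A$ descend to a smooth unit vector field $\mathcal R$ on $T\setminus Z$. The sets $\{f\leq2\epsilon\}$ and $M\setminus T$ are at distance at least $\epsilon$. So there is a smooth $\chi:M\to[0,1]$, supported in $T$, with $\chi=1$ on $\{f\leq2\epsilon\}$ and $|d\chi|\leq3/\epsilon$. Let $\Phi_t$ be the flow of $V:=\chi\mathcal R$ on $M\setminus Z$. A nonconstant orbit lifts to a single $T_A$, where it runs outward along a geodesic normal to $A$.

Given $x\notin A$, let $x_t$ be the point at distance $t\geq0$ beyond $x$ on the normal geodesic from $A$ through $x$. We claim that, for every $\gamma$ with axis $A$,
\begin{align}\label{grow}
d_\gamma(x_t)\geq d_\gamma(x),\qquad\text{and}\qquad d_\gamma(x_3)\geq2d_\gamma(x)\ \text{ if }\ d_\gamma(x_3)\leq1 .
\end{align}
Indeed, the nearest point projection $\pi$ onto the convex set $\Omega=\{r_A\leq r_A(x)\}$ is $1$-Lipschitz, commutes with $\gamma$, and sends $x_t$ to $x$. This gives the first inequality. At distance $t>0$ from $\Omega$ we have $|d\pi|\leq1/\cosh t$, because the Jacobi fields $J$ of the family of geodesics normal to $\p\Omega$ satisfy $|J|'(0)\geq0$ and $|J|''\geq|J|$. If $d_\gamma(x_3)\leq1$, the segment from $x_3$ to $\gamma x_3$ stays at distance at least $2$ from $\Omega$. Projecting it gives the second inequality, as $\cosh2>2$.

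By \eqref{local} and \eqref{grow}, $f$ is nondecreasing along orbits. Hence forward orbits stay in compact subsets of $M\setminus Z$, the flow exists for all $t\geq0$, and $\Phi_t(U)\subset U$. Property (i) holds because $\chi$ is supported in $T$.

For (ii), suppose $f(\Phi(x))<2\epsilon$. Then $\chi=1$ along the orbit from $x$ to $\Phi(x)$, so after lifting to some $T_A$ we have $\Phi(x)=x_3$. Choose $\gamma$ attaining the minimum in \eqref{local} at $x_3$. Then $d_\gamma(x_3)<3\epsilon<1$, and \eqref{grow} gives
\[
f(x_3)=d_\gamma(x_3)-\ell_\gamma\geq2\big(d_\gamma(x)-\ell_\gamma\big)\geq2f(x).
\]

For (iii), note that $0\leq\Hess\, r_A\leq a\coth(ar_A)$. Indeed, $r_A$ is convex, and at each $x\notin A$ it is touched from above by the distance to the point of $A$ nearest to $x$. By \eqref{local}, $r_A>\epsilon/2$ on the part of $T_A$ lying over $U$. Thus
\[
|\nabla V|\leq D:=3/\epsilon+a\coth(a\epsilon/2)\quad\text{on }U.
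\]
For $v\in TU$, the field $w=d\Phi_t(v)$ satisfies $\nabla_tw=\nabla_wV$ along the orbit, so
\[
e^{-3D}|v|\leq|d\Phi(v)|\leq e^{3D}|v| .
\]
Hence $|\Phi^*\alpha|^2\leq e^{6nD}|\alpha|^2\circ\Phi$ on $U$, and the Jacobian of $\Phi$ is at least $e^{-3nD}$ there. Since $\Phi$ is injective, a change of variables gives (iii) with $\Lambda=e^{9nD}$.
\end{proof}

\subsection{Norm Minimizing Forms on the Thick Part}

The next proposition takes the place of elliptic estimates at the boundary.

\begin{proposition}\label{forms}
There is a space $\mathcal H$ of square integrable harmonic $k$-forms on $U$ such that $\dim\mathcal H=b_k(M)$ and
\begin{align}\label{key}
\int_{U\cap T}|h|^2\leq\Lambda\int_{U'\cap T}|h|^2\qquad\text{for all }h\in\mathcal H.
\end{align}
\end{proposition}

\begin{proof}
Let $\mathcal E$ be the closure in $L^2(U)$ of the space of smooth, exact, square integrable $k$-forms on $U$. No condition is imposed on their primitives. For a harmonic $k$-form $\omega$ on $M$, let $h_\omega$ be the orthogonal projection of $\omega|_U$ onto $\mathcal E^\perp$, and let $\mathcal H$ be the space of all $h_\omega$. The form $h_\omega$ is weakly closed, being an $L^2$-limit of closed forms. It is weakly coclosed, being orthogonal to $d\beta$ for all compactly supported $\beta$. By interior elliptic regularity, it is smooth and harmonic on $U$.

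To compute the dimension, we show that $\omega\mapsto h_\omega$ is injective. If $h_\omega=0$, then $\omega|_U\in\mathcal E$. So $\int_U\omega\wedge\eta=0$ for every closed $(n-k)$-form $\eta$ with compact support in $U$ (twisted by the orientation bundle if necessary). By Poincar\'e duality on $U$, the form $\omega|_U$ is exact. Since $k+\dim Z<n$, every $k$-cycle in $M$ can be moved off $Z$ by general position. By Proposition \ref{flow}(ii), some iterate of $\Phi$ then carries it to a homologous cycle in $U$. Thus all periods of $\omega$ vanish, and $\omega=0$.

Finally, let $h\in\mathcal H$. The form $\Phi^*h-h$ is exact on $U$, because $\Phi$ is homotopic to the identity through maps $U\to U$. It is square integrable by Proposition \ref{flow}(iii). It therefore lies in $\mathcal E$ and is orthogonal to $h$, which gives
\[
\int_U|h|^2\leq\int_U|\Phi^*h|^2 .
\]
By Proposition \ref{flow}(i), the two integrands agree outside $T$. Cancelling this common part, and using $\Phi(U\cap T)\subset U'\cap T$, we obtain
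\[
\int_{U\cap T}|h|^2\leq\int_{U\cap T}|\Phi^*h|^2\leq\Lambda\int_{U'\cap T}|h|^2 .\qedhere
\]
\end{proof}

\subsection{Benjamini-Schramm Convergent Sequences}

It remains to integrate the pointwise bounds.

\begin{theorem}\label{main}
There are constants $C(n,a)$ and $c(n)$ with the following property. Let $M^n$, $n\geq2$, be a closed manifold with $-a^2\leq\sec\leq-1$, $a\geq 1$, and let $k\geq0$ be an integer with $\sigma=(n-1)-k(a+1)\geq0$. Then for every $R\geq2$,
\[
\tilde b_k(M)\leq C(n,a)\,\rho(M,R)+c(n)\min\Big\{e^{-\sigma R},\frac1R\Big\}.
\]
\end{theorem}

\begin{proof}
Take $\mathcal H$ from Proposition \ref{forms}, and let $\kappa$ be as in Lemma \ref{trace}. Sum \eqref{key} over an orthonormal basis. Since $T\subset M_{<R}$, $M\setminus T\subset U'$ and $\Lambda\geq1$, we get
\begin{align}\label{split}
b_k(M)=\int_U\kappa\leq\Lambda\int_{U'\cap T}\kappa+\int_{M\setminus T}\kappa\leq\Lambda\int_{U'\cap M_{<R}}\kappa+\int_{M_{\geq R}}\kappa .
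\end{align}

If $p\in U'$, then by \eqref{sets} we may apply Lemma \ref{mean} with $s=\epsilon/2$. Lemma \ref{trace} gives
\[
\kappa(p)\leq2^nc_1(2/\epsilon)^n .
\]
If $p\in M_{\geq R}$, then the injectivity radius exceeds $1$ on $B_{R-1}(p)$. By \eqref{sets}, this ball misses $T$, so it lies in $U$. Apply Lemma \ref{mean} with $s=1$ and Lemma \ref{price} with $L=R-1$. Since $\sigma\leq n$, Lemma \ref{trace} gives
\[
\kappa(p)\leq2^nc_1\min\Big\{e^{-\sigma(R-2)},\frac2R\Big\}\leq2^nc_1e^{2n}\min\Big\{e^{-\sigma R},\frac1R\Big\}.
\]
Insert these two bounds in \eqref{split} and divide by $\Vol(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DSthm}]
We have $\sigma=a_{n,k}+k(a-1)\geq a_{n,k}\geq0$, so Theorem \ref{main} applies to each $M_l$. For $R>2$, it implies both stated inequalities, because $e^{-\sigma R}\leq e^{-a_{n,k}(R-1)}$ and $R^{-1}\leq(R-2)^{-1}$. Letting $l\to\infty$ with $R$ fixed gives $\limsup_l\tilde b_k(M_l)\leq c(n)/R$. As $R$ is arbitrary, $\tilde b_k(M_l)\to0$.
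\end{proof}

\end{document}
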